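\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde{u}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform convergence of the Voigt approximation]{The Voigt approximation of the 3D Navier-Stokes equations converges uniformly outside the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30, Secondary: 35A35, 35B65.}
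\keywords{Navier-Stokes equations, Navier-Stokes-Voigt model, suitable weak solution, partial regularity}

\begin{abstract}
We study the limit of the Navier-Stokes-Voigt model with Dirichlet conditions and finite energy data. In an arbitrary open set, we prove that the limit satisfies the local energy inequality in its pressure-free form. We also prove that, up to an explicit exponentially small term, the convergence is locally uniform outside the singular set of the limit, which has zero one-dimensional parabolic Hausdorff measure. In a smooth bounded domain the pressures converge weakly in $L^{5/3}$ for positive times, and both the classical local energy inequality and the uniform convergence hold up to the boundary. The main tool is a Caffarelli-Kohn-Nirenberg criterion for the Voigt model, with constants independent of the regularization parameter.
\end{abstract}

\maketitle

\section{Introduction}

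We show that the partial regularity theory of the 3D Navier-Stokes equations (NSE) holds for the Navier-Stokes-Voigt model (NSV) uniformly in the regularization parameter, and up to a smooth boundary. As a consequence, the approximate solutions converge uniformly near every point at which their limit is regular.

Let $\Omega\subset\R^3$ be open, with boundary $\Gamma$, and let $0<T<\infty$. The NSE are
\begin{equation}\label{eq:nse}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0\qquad\text{in }(0,T)\times\Omega,
\end{equation}
with $u=0$ on $\Gamma$ and $u(0)=u_0$. The NSV system, which goes back to Oskolkov \cite{Osk} and is used as a turbulence model \cite{CLT}, is
\begin{equation}\label{eq:nsv}
u^\al_t-\al^2\Delta u^\al_t-\Delta u^\al+(u^\al\cdot\nabla)u^\al+\nabla p^\al=0,\qquad\dive u^\al=0,
\end{equation}
with $0<\al\le1$, $u^\al=0$ on $\Gamma$, and $u^\al(0)=u^\al_0$.

A point is \emph{regular} for a weak solution $u$ if $u$ is essentially bounded near it. The other points form the \emph{singular set} $\Sigma$. Following Scheffer \cite{Sch}, Caffarelli, Kohn, and Nirenberg \cite{CKN} proved that the interior singular set has zero one-dimensional parabolic Hausdorff measure $\mathcal P^1$, provided the solution is \emph{suitable}. The main requirement is the local energy inequality
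\begin{equation}\label{eq:lei}
\iint|\nabla u|^2\phi\le\iint\frac{|u|^2}{2}(\phi_t+\Delta\phi)+\Big(\frac{|u|^2}{2}+p\Big)u\cdot\nabla\phi
\end{equation}
for test functions $\phi\ge0$. The boundary theory of Seregin \cite{Ser} and of Seregin, Shilkin, and Solonnikov \cite{SSS} needs \eqref{eq:lei} also for $\phi$ not vanishing on $\Gamma$. Suitable solutions in uniform $C^2$ domains are constructed in \cite{FKS}.

In a general open set the pressure is only known to be a distribution, and \eqref{eq:lei} has to be reformulated; see Wolf \cite{Wolf} and Chamorro, Lemari\'e-Rieusset, and Mayoufi \cite{CLM}. We use the energy defect of Duchon and Robert \cite{DR}, written as
\begin{equation}\label{eq:defect}
\cD(\phi):=\lim_{\eps\to0}\iint\phi\,u_\eps\cdot\big((u\cdot\nabla)u\big)_\eps+\frac{|u|^2}{2}\,u\cdot\nabla\phi,
\end{equation}
where the subscript $\eps$ denotes mollification in space. If $p\in L^{3/2}_{\rm loc}$, testing the mollified equations with $\phi u_\eps$ shows that $\cD(\phi)$ is the right-hand side of \eqref{eq:lei} minus the left-hand side. Thus $\cD\ge0$ is the local energy inequality in a form which does not involve the pressure.

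The closest earlier result is due to Berselli and Spirito \cite[Theorem 1.1]{BS}, who adapted Guermond's approach to finite elements \cite{Gue}. They take $\Omega$ smooth and bounded, and data in $H^2\cap H^1_{0,\sigma}$ converging in $H^1$. Along a subsequence they obtain strong convergence of $u^\al$ in $L^2$, weak convergence of $\nabla u^\al$ in $L^2$, and weak convergence of $p^\al$ in $H^{-r}(0,T;H^{3/10})$ for $r>2/5$. Their limit satisfies \eqref{eq:lei} in the interior. This gives partial regularity of the limit, but no pointwise information on $u^\al$, which could still develop large spikes where $u$ is smooth. We rule this out.

We consider any $u_0\in L^2_\sigma(\Omega)$, and solutions $(u^n,p^n)$ of \eqref{eq:nsv} with parameters and data such that
\begin{equation}\label{eq:data}
\al_n\to0,\qquad u_0^n\in H^1_{0,\sigma}(\Omega),\qquad\|u^n_0-u_0\|_2+\al_n\|\nabla u_0^n\|_2\to0 .
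\end{equation}
The NSV system damps the singularities of its datum but does not remove them. We therefore set
\[
\tu^\al(t):=u^\al(t)-e^{-t/\al^2}u_0^\al .
\]
For $t\ge\tau>0$ the subtracted term is exponentially small in $H^1$. Our main results are the following.

\begin{theorem}\label{thm:1}
Let $\Omega\subset\R^3$ be any open set and assume \eqref{eq:data}. Then a subsequence of $\{u^n\}$ converges in $C([0,T];L^2_{\rm weak}(\Omega))$. For every such subsequence the limit $u$ is a Leray-Hopf weak solution of the NSE, and:
\begin{enumerate}
\item[1)] For all $\phi\in C_c^\infty((0,T)\times\Omega)$ the limit \eqref{eq:defect} exists, and
\[
\cD(\phi)=\lim_{n\to\infty}\iint\phi\,|\nabla u^n-\nabla u|^2 .
\]
In particular, the local energy inequality $\cD\ge0$ holds.
\item[2)] $\mathcal P^1(\Sigma)=0$. On $((0,T)\times\Omega)\setminus\Sigma$ we have $\tu^n\to u$ locally uniformly, and $\nabla u^n\to\nabla u$ strongly in $L^2_{\rm loc}$.
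\item[3)] Suppose that, for each $k$ and each ball $B\Subset\Omega$, the norm $\|u_0^n\|_{H^k(B)}$ grows at most like a power of $1/\al_n$. Then $\nabla^ku^n\to\nabla^ku$ locally uniformly on $((0,T)\times\Omega)\setminus\Sigma$, for every $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let in addition $\Omega$ be a smooth bounded domain, and let the pressures have zero mean. Then, along the same subsequence:
\begin{enumerate}
\item[1)] If $\tau>0$, $1<s<2$, and $\frac2s+\frac3m=4$, then $u^n_t\rightharpoonup u_t$ and $\nabla p^n\rightharpoonup\nabla p$ in $L^s(\tau,T;L^m(\Omega))$, and $\nabla^2u$ belongs to this space. In particular $p^n\rightharpoonup p$ in $L^{5/3}((\tau,T)\times\Omega)$. If the data are bounded in $H^1$, one can take $\tau=0$.
\item[2)] The pair $(u,p)$ is suitable up to the boundary: \eqref{eq:lei} holds for all non-negative $\phi\in C_c^\infty((0,T)\times\overline\Omega)$.
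\item[3)] Statement 2) of Theorem~\ref{thm:1} holds with $\overline\Omega$ in place of $\Omega$, where $\Sigma$ now includes the boundary singular points.
\end{enumerate}
\end{theorem}

The iteration behind these theorems also gives a regularity criterion for a single value of $\al$. For $z=(t,x)$ we write $Q_r(z)=(t-r^2,t+r^2)\times(\Omega\cap B_r(x))$.

\begin{theorem}\label{thm:3}
Let $K$ be a compact subset of $(0,T)\times\Omega$, or of $(0,T)\times\overline\Omega$ if $\Omega$ is a smooth bounded domain, and let $M>0$. There exist $\eps_0,r_0>0$, depending only on $\Omega,T,K,M$, with the following property. If $\|u_0^\al\|_2+\al\|\nabla u^\al_0\|_2\le M$, $z\in K$, $2\al^{3/4}\le R\le r_0$, and
\[
\frac1r\iint_{Q_r(z)}|\nabla u^\al|^2\le\eps_0\qquad\text{for }\al^{3/4}\le r\le R,
\]
then $|\tu^\al(z)|\le c$, where $c$ depends only on $\Omega,T,K,M,R$.
\end{theorem}

\begin{remark}
The exceptional set cannot be reduced. If a subsequence of $\tu^n$ is bounded near $z$, so is $u$. Hence $z\in\Sigma$ if and only if $\sup_{Q_r(z)}|\tu^n|\to\infty$ for every $r>0$. This gives a local, necessary and sufficient test for singularities through the Voigt approximation; compare the sufficient criterion of Larios and Titi \cite{LT} in the inviscid case.

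Nor can $\tu^n$ be replaced by $u^n$ in general. We shall see that each $\tu^n$ is continuous, so $u^n(t)$ is unbounded wherever $u_0^n$ is. On the other hand, for every $u_0\in L^2_\sigma$, the Stokes semigroup at time $\al_n^2$ produces data satisfying both \eqref{eq:data} and the hypothesis in 3) of Theorem~\ref{thm:1}. We obtain no rate of convergence, and we make no claim at points of a rough boundary.
\end{remark}

For suitable solutions the equality $\mathcal P^1(\Sigma)=0$ is known from the works cited above, and our argument proves it again along the way. The new assertions are those on the approximations, together with the suitability of their limits in this generality. Convergence outside a small set has a well-known counterpart for the harmonic map flow \cite{CS}, and iterating only down to a small scale is familiar from homogenization \cite{AL}. From \cite{Ser,SSS} we take the use of mixed-norm Stokes estimates near the boundary, and from \cite{Wolf,CLM} the idea of subtracting a field which is smooth in space. The passage from decay of scaled norms to boundedness is in the spirit of \cite{Kuk}.

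\medskip
\textbf{Plan of the paper.} Section~\ref{sec:pre} collects notation and known results. Section~\ref{sec:lin} contains estimates for the linear Voigt system which are independent of $\al$. The local energy inequality is proved in Section~\ref{sec:lei}, and the uniform regularity and convergence in Section~\ref{sec:reg}.

\section{Notation and preliminaries}\label{sec:pre}

The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures, in $L^2$ and $H^1$, of the smooth compactly supported solenoidal fields. We write $\|\cdot\|_m$ for the $L^m$ norm in space and $L^sL^m$ for $L^s_tL^m_x$. Constants $c$ never depend on $\al$ or $n$. Two spaces of forces will be used:
\[
X:=L^{5/3}L^{15/14},\qquad Z:=L^1L^{3/2,1},
\]
where $L^{3/2,1}$ is the Lorentz space. We recall that $H^1\subset L^{6,2}$ and $L^{6,2}\cdot L^2\subset L^{3/2,1}$. A Leray-Hopf weak solution is a weak solution in $C([0,T];L^2_{\rm weak})\cap L^2H^1_{0,\sigma}$ which satisfies the energy inequality from time $0$.

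\subsection{The Stokes operator}
Let $\cO$ be a smooth bounded domain, $P$ its Leray projector, and $A=-P\Delta$ its Dirichlet Stokes operator. Let $1<m\le l<\infty$. We use the following facts \cite{Gi,GS}. The projector $P$ is bounded in $L^m$, and $\|w\|_{W^{2,m}}\le c\|Aw\|_m$. The semigroup $e^{-\sigma A}$ is analytic and exponentially decaying in $L^m_\sigma$. By the Gagliardo-Nirenberg inequalities it follows that, for $k=0,1$ and $\sigma>0$,
\begin{equation}\label{eq:sg}
\|A^ke^{-\sigma A}Pg\|_l\le c\,\sigma^{-k-\frac32(\frac1m-\frac1l)}\|g\|_m,\qquad
\|\nabla^ke^{-\sigma A}Pg\|_\infty\le c\,\sigma^{-\frac k2-\frac3{2m}}\|g\|_m .
\end{equation}
Moreover $A$ has maximal $L^s$-regularity on $\R_+$ \cite{GS}. By the characterization of Weis \cite{Weis},
\begin{equation}\label{eq:R}
\{\zeta(\zeta+A)^{-1}:\ \operatorname{Re}\zeta\ge0\}\quad\text{is $\mathcal R$-bounded in }L^m_\sigma(\cO).
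\end{equation}
We also use the multiplier theorem of \cite{Weis}. If $\{\mathfrak m(\xi)\}$ and $\{\xi\mathfrak m'(\xi)\}$, $\xi\ne0$, are $\mathcal R$-bounded in $L^m_\sigma$, then $\mathfrak m$ is a Fourier multiplier in $L^s(\R;L^m_\sigma)$ for $1<s<\infty$, with norm controlled by the two $\mathcal R$-bounds.

There is $r_\cO\in(0,1]$ such that, for $x\in\overline\cO$ and $r\le r_\cO$, the set $\cO\cap B_r(x)$ is star-shaped with respect to a ball of radius $r/8$. On these sets the scaled Sobolev and Poincar\'e inequalities hold with uniform constants. So do the bounds $L^m\to W^{1,m}_0$ and $W^{1,m}_0\to W^{2,m}_0$ for the Bogovski\u\i\ operator $\cB$, which is a right inverse of the divergence on functions of zero mean \cite[Section III.3]{Gal}.

\subsection{The Navier-Stokes-Voigt model}
The next lemma is standard. We include its proof because $\Omega$ is arbitrary.

\begin{lemma}\label{lem:basic}
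Let $u_0^\al\in H^1_{0,\sigma}(\Omega)$ satisfy $\|u_0^\al\|_2+\al\|\nabla u_0^\al\|_2\le M$. Then \eqref{eq:nsv} has a unique solution $u^\al\in C^1([0,T];H^1_{0,\sigma})$, and
\begin{equation}\label{eq:energy}
\|u^\al(t)\|_2^2+\al^2\|\nabla u^\al(t)\|_2^2+2\int_0^t\|\nabla u^\al\|_2^2=\|u^\al_0\|_2^2+\al^2\|\nabla u_0^\al\|_2^2 .
\end{equation}
The function $|u^\al||\nabla u^\al|$ is bounded, in terms of $M$, in $Z$ and in $L^sL^m$ for $1<s<2$, $\frac2s+\frac3m=4$. In particular it is bounded in $X$.

Under \eqref{eq:data}, a subsequence converges in $C([0,T];L^2_{\rm weak})$. The limit $u$ of any such subsequence is a Leray-Hopf weak solution, $u^n\to u$ in $L^3$ on bounded subsets of $(0,T)\times\Omega$, and $(u^n\cdot\nabla)u^n\rightharpoonup(u\cdot\nabla)u$ in the above spaces $L^sL^m$.
\end{lemma}

\begin{proof}
Endow $H^1_{0,\sigma}$ with the product $(w,\psi)+\al^2(\nabla w,\nabla\psi)$. The weak form of \eqref{eq:nsv} is then an ordinary differential equation with locally Lipschitz right-hand side. Testing with $u^\al$ gives \eqref{eq:energy}, hence global existence. The bounds on $|u^\al||\nabla u^\al|$ follow from the H\"older and Sobolev inequalities.

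For a solenoidal test field $\psi$, the functions $(u^n,\psi-\al_n^2\Delta\psi)$ are uniformly Lipschitz in time. This gives compactness in $C([0,T];L^2_{\rm weak})$. After extension by zero, the subsequence converges in $C([0,T];H^{-1}(B))$ for every ball $B$. Interpolation with the bounds in $L^2H^1$ and $L^{10/3}L^{10/3}$ gives convergence in $L^3$. We can now pass to the limit in the convective term, in the weak formulation, and, by lower semicontinuity, in \eqref{eq:energy}.
\end{proof}

\section{A priori estimates independent of $\al$ for the linear system}\label{sec:lin}

In this section $\al\ge0$. In the smooth bounded domain $\cO$ we consider
\begin{equation}\label{eq:lin}
v_t-\Delta V+\nabla q=f,\qquad V:=v+\al^2v_t,\qquad\dive v=0,\qquad v|_{\partial\cO}=0,
\end{equation}
where $f$ and $v$ vanish for $t\le0$ and $q$ has zero mean. Put
\[
J:=(I+\al^2A)^{-1},\qquad S(t):=Je^{-tAJ}.
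\]
By \eqref{eq:R}, $J$ and $\al^2AJ$ are bounded in $L^m_\sigma$ uniformly in $\al$. The projected equation is $v_t+AJv=JPf$, and its unique solution is
\[
v(t)=Lf(t):=\int_0^tS(t-t')Pf(t')\,dt' .
\]

\subsection{Global estimates}
The first lemma writes $S(t)$ as an average of the Stokes semigroup. It rests on the classical Poisson series for the Yosida approximation,
\begin{equation}\label{eq:poisson}
e^{-tAJ}=e^{-t/\al^2}\sum_{j\ge0}\frac{(t/\al^2)^j}{j!}\,J^j\qquad(\al>0),
\end{equation}
which follows from $\al^2AJ=I-J$.

\begin{lemma}\label{lem:sub}
For $\al>0$ we have $S(t)=\int_0^\infty k_t(\sigma)e^{-\sigma A}\,d\sigma$, where $k_t$ is a probability density and
\begin{equation}\label{eq:k}
k_t(\sigma)\le\al^{-2}e^{-(\sqrt t-\sqrt\sigma)^2/\al^2}.
\end{equation}
Let $S^\flat(t)$ be the part of this integral with $\sigma<t/4$. Then
\begin{equation}\label{eq:sup}
\|S(t)Pg\|_\infty\le c\,\al^{-2}\|g\|_{L^{3/2,1}},\qquad
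\|S^\flat(t)Pg\|_\infty\le c\,\al^{-2}e^{-t/(4\al^2)}\|g\|_{L^{3/2,1}} .
\end{equation}
In particular, if $f\in Z$, then $Lf$ is continuous up to $\partial\cO$ and $|Lf|\le c\,\al^{-2}\|f\|_Z$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:poisson} by $J$ and insert
\[
J^{j+1}=\frac1{\al^2j!}\int_0^\infty\Big(\frac{\sigma}{\al^2}\Big)^je^{-\sigma/\al^2}e^{-\sigma A}\,d\sigma .
\]
This gives the representation, with the probability density
\[
k_t(\sigma)=\al^{-2}e^{-(t+\sigma)/\al^2}\sum_{j\ge0}\frac{(t\sigma/\al^4)^j}{(j!)^2}.
\]
The inequality $\sum y^{2j}/(j!)^2\le e^{2y}$ gives \eqref{eq:k}.

Next we use an interpolation argument of the type in \cite{Yam}. Let $\mathcal K$ be the $K$-functional of the pair $(L^{6/5},L^2)$. By \eqref{eq:sg}, $\|e^{-\sigma A}Pg\|_\infty\le c\,\sigma^{-5/4}\mathcal K(\sigma^{1/2},g)$. Since $(L^{6/5},L^2)_{1/2,1}=L^{3/2,1}$, we get
\[
\int_0^\infty\|e^{-\sigma A}Pg\|_\infty\,d\sigma\le c\|g\|_{L^{3/2,1}} .
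\]
Together with \eqref{eq:k} this proves \eqref{eq:sup}. Continuity of $Lf$ follows by density of smooth forces in $Z$.
\end{proof}

For $\al=0$ we set $S^\flat=0$. In all cases we put $S^\sharp:=S-S^\flat$.

\begin{lemma}\label{lem:mr}
For $1<s,m<\infty$ the solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:mr}
\big\||v_t|+|\nabla^2v|+|\nabla^2V|+|\nabla q|\big\|_{L^sL^m}\le c\|f\|_{L^sL^m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:low}
\|v\|_{L^{5/2}L^{5/2}}+\big\||\nabla V|+|q|\big\|_{L^{5/3}L^{5/3}}+\|V\|_{L^{5/3}L^{15/4}}\le c\|f\|_X .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sub} the operators $S(t)$ decay exponentially, so we may take the Fourier transform in time. The map $Pf\mapsto v_t$ has symbol
\[
\mathfrak m(\xi)=i\xi\big(i\xi+(1+i\al^2\xi)A\big)^{-1}=\zeta(\zeta+A)^{-1},\qquad\zeta=\frac{i\xi}{1+i\al^2\xi}.
\]
Here $\operatorname{Re}\zeta\ge0$, and $\xi\mathfrak m'=(1+i\al^2\xi)^{-1}\mathfrak m(I-\mathfrak m)$. By \eqref{eq:R} both families are $\mathcal R$-bounded uniformly in $\al$, and the multiplier theorem bounds $v_t$. The identities $AV=Pf-v_t$ and $\nabla q=f-v_t+\Delta V$ then bound $\nabla^2V$ and $\nabla q$. For $\al>0$, $v$ is the convolution in time of $V$ with the probability density $\al^{-2}e^{-t/\al^2}\mathbf 1_{t>0}$, which bounds $\nabla^2v$.

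The estimates of $V$, $\nabla V$, and $q$ in \eqref{eq:low} are Sobolev inequalities. For $v$, note that $\|v_t+Av\|_X\le c\|f\|_X$, and that $e^{-\sigma A}$ maps $L^{15/14}_\sigma$ into $L^{5/2}$ with norm at most $c\,\sigma^{-4/5}$. The Hardy-Littlewood-Sobolev inequality in time concludes the proof.
\end{proof}

\subsection{Local estimates}
From now on $Q_r(z)=(t-r^2,t+r^2)\times(\cO\cap B_r(x))$ for $z=(t,x)$ with $x\in\overline\cO$. For a solution of \eqref{eq:lin} define
\[
Y(v;z,r):=\frac1r\Big(\|v\|_{L^{5/2}(Q_r(z))}+\big\||v_t|+|\nabla^2V|+|\nabla q|\big\|_{X(Q_r(z))}\Big).
\]
We write $[\,\cdot\,]_{1/2}$ for the H\"older seminorm of exponent $1/2$ in space.

\begin{lemma}\label{lem:off}
Let $\al\le\rho\le r_\cO$, let $f\in X$ vanish in $Q_\rho(z)$, and let $v=Lf$. Then
\begin{equation}\label{eq:off1}
Y(v;z,r)\le c\,r\rho^{-2}\|f\|_X\qquad\text{for }\al\le r\le\rho/2,\ r>0.
\end{equation}
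Moreover, in $Q_{\rho/2}(z)$ we have $v=v^\sharp+v^\flat$, where
\begin{equation}\label{eq:off2}
|v^\sharp|+\rho^{1/2}[v^\sharp]_{1/2}\le c\,\rho^{-2}\|f\|_X,\qquad|v^\flat|\le c\,\al^{-2}e^{-\rho^2/(8\al^2)}\|f\|_Z,
\end{equation}
and $v^\flat=0$ if $\al=0$.
\end{lemma}

\begin{proof}
Write $z=(t_0,x_0)$. We replace $v$ by $\rho\,v(t_0+\rho^2t,x_0+\rho x)$, $\al$ by $\al/\rho$, and $\cO$ by $(\cO-x_0)/\rho$. The constants in \eqref{eq:sg}, \eqref{eq:sup}, \eqref{eq:mr}, and \eqref{eq:low} do not change. So we may assume $z=0$, $\rho=1$, $\al\le1$, and $\|f\|_X=1$. The values of $f$ for $t\ge1$ play no role. By linearity it is enough to treat the two cases below.

\emph{Case 1: $f$ is supported in $|x|\ge1$.} Put
\[
N(m,R):=\big\||v_t|+|V|+|\nabla V|+|\nabla^2V|+|q|+|\nabla q|\big\|_{L^{5/3}(\R;L^m(\cO\cap B_R))}.
\]
Lemma~\ref{lem:mr} gives $N(\frac{15}{14},1)\le c$. Suppose that $N(m,R)\le c$, and let $l\in(m,\infty)$ be such that $W^{1,m}\subset L^l$. Take $\chi\in C_c^\infty(B_R)$ with $\chi=1$ on $B_{R-1/8}$, and let $\cB$ be the Bogovski\u\i\ operator of $\cO\cap B_R$. The field $\chi v-\cB(v\cdot\nabla\chi)$ solves \eqref{eq:lin} with pressure gradient $\nabla(\chi q)$ and force
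\[
q\nabla\chi-2(\nabla\chi\cdot\nabla)V-V\Delta\chi-\cB(v_t\cdot\nabla\chi)+\Delta\cB(V\cdot\nabla\chi).
\]
By the Sobolev inequality, $q$, $V$, $\nabla V$, and $\cB(v_t\cdot\nabla\chi)$ are bounded in $L^{5/3}L^l(\cO\cap B_R)$. Since $V\cdot\nabla\chi$ has zero trace on $\partial(\cO\cap B_R)$, the field $\cB(V\cdot\nabla\chi)$ is bounded in $L^{5/3}W_0^{2,l}$. Hence \eqref{eq:mr} gives $N(l,R-\frac18)\le c$.

Three steps, with $l=\frac53,\frac{15}4,15$, yield $N(15,\frac58)\le c$. Since $v$ is a time average of $V$, it is bounded on $\cO\cap B_{5/8}$ in
\[
W^{1,5/3}_tL^{15}\cap L^{5/3}_tW^{2,15}\subset L^\infty_tB^{4/5}_{15,5/3}\subset L^\infty_tC^{1/2}.
\]
This proves \eqref{eq:off2} with $v^\flat=0$. H\"older's inequality gives $Y(v;0,r)\le c(r+r^{8/5})$, which is \eqref{eq:off1}.

\emph{Case 2: $f$ is supported in $t\le-1$.} Let $|t|\le1/4$, and split $v=v^\sharp+v^\flat$ according to $S=S^\sharp+S^\flat$. Only time differences $t-t'\ge3/4$ occur. By \eqref{eq:sg} and H\"older's inequality in time,
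\[
\|v^\sharp(t)\|_\infty+\|\nabla v^\sharp(t)\|_\infty+\|AJv^\sharp(t)\|_{15}\le c .
\]
Together with \eqref{eq:sup}, this proves \eqref{eq:off2}. If $\al>0$, then \eqref{eq:sg} and \eqref{eq:k} also give
\[
\|v^\flat(t)\|_{5/2}+\|AJv^\flat(t)\|_{15/14}\le\frac{c}{\al^4}\int_{t'\le-1}(t-t')\,e^{-\frac{t-t'}{4\al^2}}\|f(t')\|_{15/14}\,dt'\le c\,\al^2 .
\]
At these times $f=0$, so $V=Jv$, $v_t=-AJv$, and $\nabla q=\Delta V-v_t$. We split these three expressions in the same way and use $\|\nabla^2Jw\|_m\le c\|AJw\|_m$. It follows that $Y(v;0,r)\le c(r+\al^2/r)\le c\,r$.
\end{proof}

In the interior we shall also use the vorticity equation. Let $J_0=(I-\al^2\Delta)^{-1}$ and $S_0(t)=J_0e^{t\Delta J_0}$ act on $\R^3$, with $0<\al\le1$. The symbol of $S_0(t)$ is at most $\min\{1,(t|\xi|^2)^{-3/4}\}$, and also at most $e^{-t|\xi|^2/2}+e^{-t/(2\al^2)}$. Hence, for real $k$, $0<t\le T$, and $\theta>0$,
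\begin{gather}
\|S_0(t)g\|_{H^{k+3/2}}\le c\,t^{-3/4}\|g\|_{H^k},\qquad\|\al^2J_0g\|_{H^{k+2}}\le\|g\|_{H^k},\label{eq:S0}\\
\|S_0(t)g\|_{H^k}\le c(\theta,k)\|g\|_{H^{-4}}+e^{-\theta/(2\al^2)}\|g\|_{H^k}\qquad\text{if }t\ge\theta.\label{eq:S0b}
\end{gather}

\begin{lemma}\label{lem:vort}
Let $B$ be a ball and let $\omega\in C^1([0,T];L^2(B))$ solve $\omega_t-\al^2\Delta\omega_t-\Delta\omega=g$. For $\chi\in C_c^\infty(B)$ put $C_\chi\omega:=\chi\Delta\omega-\Delta(\chi\omega)$, which is of first order in $\omega$. Then
\begin{equation}\label{eq:vort}
\begin{aligned}
\chi\omega(t)={}&S_0(t)\big[\chi(I-\al^2\Delta)\omega(0)\big]+\al^2J_0C_\chi\omega(t)\\
&+\int_0^tS_0(t-t')\big[J_0C_\chi\omega+\chi g\big](t')\,dt' .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
In $\R^3$ we have $(I-\al^2\Delta)(\chi\omega)_t-\Delta(\chi\omega)=\chi g+C_\chi\omega+\al^2(C_\chi\omega)_t$. Apply Duhamel's formula and integrate the last term by parts in time, using $S_0(0)=J_0$ and $S_0+\al^2S_0'=J_0S_0$.
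\end{proof}

\section{Local energy inequality}\label{sec:lei}

We treat two settings at the same time.
\begin{enumerate}
\item[(I)] $\Omega$ is arbitrary, and $\cO=B_{4\ell}\Subset\Omega$, $\cO'=B_{2\ell}$, $\cO''=B_\ell$ are concentric balls.
\item[(II)] $\Omega$ is a smooth bounded domain, $\cO=\Omega$, and $\cO'=\cO''=\overline\Omega$.
\end{enumerate}
Fix a small $\tau>0$ and put $Q'=(\tau,T)\times\cO'$ and $Q''=(2\tau,T-\tau)\times\cO''$. In setting (II), functions in $C_c^\infty(Q')$ need not vanish on $\Gamma$. The operators $A,J,L$ are those of $\cO$. Constants may now depend on $\cO,T,\tau$, and on the bound $M$ of Lemma~\ref{lem:basic}.

\subsection{A decomposition of the velocity}
In this subsection we write $u,u_0$ for $u^\al,u_0^\al$. Let $F=(u\cdot\nabla)u$, restricted to $\cO$ and extended by zero outside $(0,T)$. Define $h$ by
\begin{equation}\label{eq:dec}
u=v+h+d,\qquad v:=-LF,\qquad d:=e^{-t/\al^2}u_0,
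\end{equation}
and let $V,q$ be associated with $v$ as in \eqref{eq:lin}. Thus $\tu=v+h$, and
\begin{equation}\label{eq:d}
\|d(t)\|_{H^1}\le c\,\al^3\qquad\text{for }t\ge\tau .
\end{equation}
Since $F\in C([0,T];L^{3/2})$, we have $v\in C^1([0,T];W^{2,3/2}(\cO))$.

\begin{lemma}\label{lem:h}
For $0\le t\le T$ we have $\|h(t)\|_{H^3(\cO')}\le c\,(t+\al^2)^{-3/2}$. In particular $|h|+|\nabla h|\le c$ in $Q'$, and $\tu$ is continuous in $Q'$.
\end{lemma}

\begin{proof}
In setting (II) put $a=u_0$. In setting (I), a cut-off and a Bogovski\u\i\ correction in an annulus give $a\in H^1_{0,\sigma}(\cO)$ with $a=u_0$ in $B_{3\ell}$ and $\|a\|_2+\al\|\nabla a\|_2\le c$. Let
\[
h_0:=e^{-tAJ}a-e^{-t/\al^2}a .
\]
By the spectral theorem, $\|A^{3/2}J^ja\|_2\le c\,(j\al^2)^{-3/2}(\|a\|_2+\al\|\nabla a\|_2)$ for $j\ge1$. Also
\[
e^{-y}\sum_{j\ge1}\frac{y^j}{j!}\,j^{-3/2}\le c\,(1+y)^{-3/2}\qquad(y\ge0).
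\]
So \eqref{eq:poisson} and elliptic regularity give $\|h_0(t)\|_{H^3(\cO)}\le c\,(t+\al^2)^{-3/2}$. In setting (II), Duhamel's formula shows that $h=h_0$.

In setting (I), the field $h_1=h-h_0$ equals $u-v-e^{-tAJ}a$ in $B_{3\ell}$. There it is solenoidal, it is bounded in $L^\infty L^1$, and it vanishes at $t=0$. Its curl $\omega$ satisfies the equation of Lemma~\ref{lem:vort} with $g=0$ and $\omega(0)=0$. By \eqref{eq:vort} and \eqref{eq:S0}, a bound for $\omega$ in $L^\infty H^k_{\rm loc}(B_{3\ell})$ implies one in $L^\infty H^{k+1/2}_{\rm loc}(B_{3\ell})$. Starting from $k=-3$ we reach every $k$. Since $-\Delta h_1=\curl\omega$, the field $h_1$ is bounded in $L^\infty H^3(\cO')$.

Finally, $h$ is continuous in time with values in $L^2$, so the $H^3$ bound makes it continuous in $Q'$. The field $v$ is continuous by Lemma~\ref{lem:sub}.
\end{proof}

It follows from \eqref{eq:dec} that $v$ is bounded in $L^\infty L^2\cap L^2H^1$ on $Q'$. Let $\phi\in C_c^\infty(Q')$. We test the equation for $v$ with $\phi v$, and use $v=u-h-d$ together with $\int\phi F\cdot u=-\frac12\int|u|^2u\cdot\nabla\phi$. This gives
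\begin{equation}\label{eq:id}
\begin{aligned}
\frac12\int\phi\big(|v|^2+\al^2|\nabla v|^2\big)(t)&+\int_0^t\!\!\int\phi|\nabla v|^2\\
&=\Phi(\phi,t)+\int_0^t\!\!\int\Big[\frac{\al^2}2\phi_t|\nabla v|^2+\phi F\cdot d\Big],
\end{aligned}
\end{equation}
where
\[
\Phi(\phi,t):=\int_0^t\!\!\int\Big[\frac{|v|^2}2\phi_t-v\cdot(\nabla\phi\cdot\nabla)V+q\,v\cdot\nabla\phi+\frac{|u|^2}2u\cdot\nabla\phi+\phi F\cdot h\Big].
\]
By \eqref{eq:d} and the bound for $F$ in $L^1L^{3/2}$, the term containing $d$ is $O(\al^3)$.

\subsection{Passage to the limit}
Take a subsequence as in Lemma~\ref{lem:basic}, with limit $u$. We mark the objects built from $u^n$ by the index $n$. We define $F,v,q,h,\Phi$ for $u$ by the same formulas, with $\al=0$, $V=v$, and $d=0$.

By Lemma~\ref{lem:mr} and uniqueness for the Stokes problem, $v^n\rightharpoonup v$ in $L^{5/3}W^{2,15/14}$. Likewise $q^n\rightharpoonup q$ and $\nabla V^n\rightharpoonup\nabla v$ in $L^{5/3}L^{5/3}$. The Aubin-Lions lemma and the bound in $L^{10/3}(Q')$ give $v^n\to v$ in $L^3(Q')$. Then Lemma~\ref{lem:h} and interpolation give $h^n\to h$ in $L^5(Q')$ and $\nabla h^n\to\nabla h$ in $L^2(Q')$. The limit also satisfies $|h|+|\nabla h|\le c$ in $Q'$. Recall that $u^n\to u$ in $L^3(Q')$ and $F^n\rightharpoonup F$ in $L^{5/4}(Q')$.

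So every term of $\Phi^n$ converges. The integrands are bounded in $L^{10/9}(Q')$, which gives equicontinuity in $t$. Therefore
\begin{equation}\label{eq:Phi}
\Phi^n(\phi,\cdot)\to\Phi(\phi,\cdot)\qquad\text{uniformly on }[0,T].
\end{equation}
From \eqref{eq:id} and lower semicontinuity we obtain, for $\phi\ge0$ and almost every $t$,
\begin{equation}\label{eq:id0}
\frac12\int\phi|v|^2(t)+\int_0^t\!\!\int\phi|\nabla v|^2\le\Phi(\phi,t).
\end{equation}
Taking $t=T$ in \eqref{eq:id} we also get $\iint\phi|\nabla v^n|^2\to\Phi(\phi,T)$, for $\phi$ of any sign. Since $\nabla v^n\rightharpoonup\nabla v$ in $L^2(Q')$, while $\nabla h^n$ and $\nabla d^n$ converge strongly,
\begin{equation}\label{eq:gap}
\lim_{n\to\infty}\iint\phi|\nabla u^n-\nabla u|^2=\Phi(\phi,T)-\iint\phi|\nabla v|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}, statement 1)]
By a partition of unity we may work in setting (I), with $\phi\in C_c^\infty(Q')$. Mollify $v_t-\Delta v+\nabla q=-F$ in space and test with $\phi v_\eps$. All linear terms converge as $\eps\to0$. Moreover $v_\eps=u_\eps-h_\eps$ and $\iint\phi F_\eps\cdot h_\eps\to\iint\phi F\cdot h$. Thus the limit \eqref{eq:defect} exists, and
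\[
\iint\phi|\nabla v|^2=\Phi(\phi,T)-\cD(\phi).
\]
Comparison with \eqref{eq:gap} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}, statements 1) and 2)]
In setting (II) we have $u^n=v^n+w^n$ with $w^n=e^{-tAJ}u_0^n$. Here $w^n+\al_n^2w^n_t=Jw^n$ and $w^n_t=-AJw^n$. By the spectral theorem,
\[
\|AJw^n(t)\|_2\le t^{-1}\|u_0^n\|_2,\qquad\|AJw^n\|_{L^2L^2}\le\|\nabla u_0^n\|_2 .
\]
Put $U^n=u^n+\al_n^2u^n_t$. These estimates and Lemma~\ref{lem:mr} bound $u^n_t$ and $\nabla^2U^n$ in $L^s(\tau,T;L^m)$, with $\tau=0$ allowed for data bounded in $H^1$. The equation then bounds $\nabla p^n$. Since $U^n-u^n\to0$ in this space, and $\nabla p$ is determined by $u$, statement 1) follows.

Now test \eqref{eq:nsv} with $\phi u^n$, where $0\le\phi\in C_c^\infty((0,T)\times\overline\Omega)$. We obtain
\begin{align*}
\iint\phi|\nabla u^n|^2=\iint\frac{\phi_t}2\big(|u^n|^2+\al_n^2|\nabla u^n|^2\big)&-u^n\cdot(\nabla\phi\cdot\nabla)U^n\\
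&+\Big(\frac{|u^n|^2}2+p^n\Big)u^n\cdot\nabla\phi .
\end{align*}
On the support of $\phi$ we have $u^n\to u$ in $L^3$, while $\nabla U^n\rightharpoonup\nabla u$ and $p^n\rightharpoonup p$ in $L^{5/3}$. Since $u=0$ on $\Gamma$, we also have $-\int u\cdot(\nabla\phi\cdot\nabla)u=\frac12\int|u|^2\Delta\phi$. Lower semicontinuity gives \eqref{eq:lei}.
\end{proof}

\section{Uniform partial regularity and the proofs of Theorems~\ref{thm:1}--\ref{thm:3}}\label{sec:reg}

We stay in setting (I) or (II). Fix $r_0\le r_\cO/2$ such that the closure of $Q_{r_0}(z)$ lies in $Q'$ for all $z\in Q''$.

\subsection{Decay estimates}
In this subsection $u$ denotes either a solution of the NSV, or the limit of the sequence, in which case $\al=0$. Put
\[
r_*:=\al^{3/4}\ge\al .
\]
We use the scaled quantities
\begin{gather*}
\delta(z,r):=\frac1r\iint_{Q_r(z)}|\nabla u|^2,\qquad
E(z,r):=\delta(z,r)+\frac1r\|u\|^2_{L^\infty L^2(Q_r(z))},\\
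G(z,r):=\frac1r\big\||u||\nabla u|\big\|_{X(Q_r(z))},\qquad
\Theta(z,r):=r+\sum_{j\ge0}2^{-j}G(z,2^jr),
\end{gather*}
where $u$ is extended by zero outside $(0,T)$. We omit $z$ when it is fixed. The function $r\Theta(r)$ is nondecreasing. By Lemma~\ref{lem:basic}, $G(r)\le c/r$, and so $\Theta(r)\le c/r$ for $r\le1$. By definition,
\begin{equation}\label{eq:rec}
\Theta(r/2)=\tfrac12\Theta(r)+G(r/2).
\end{equation}
For $z\in Q''$ and $r\le r_0$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:G}
G(r)\le\frac1r\|\nabla u\|_{L^2(Q_r)}\|u\|_{L^{10}L^{30/13}(Q_r)}\le c\,\delta(r)^{1/2}E(r)^{1/2}\le c\,E(r).
\end{equation}

\begin{lemma}\label{lem:E}
For $z\in Q''$ and $r_*\le r\le r_0$, $r>0$,
\begin{equation}\label{eq:E}
E(z,r/2)\le c\,\Theta(z,r)^2 .
\end{equation}
Moreover, if $E^n$ refers to $u^n$ and $\Theta$ to the limit, then for every fixed $0<r\le r_0$
\begin{equation}\label{eq:En}
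\limsup_{n\to\infty}E^n(z,r/2)\le c\,\Theta(z,r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the linear estimate.} Let $\rho_j=2^jr$, and choose $N\ge1$ with $r_\cO/2<\rho_N\le r_\cO$. Split $F$ into its restrictions to $Q_{\rho_1}$, to the sets $Q_{\rho_{j+1}}\setminus Q_{\rho_j}$ for $1\le j<N$, and to the complement of $Q_{\rho_N}$. Apply Lemma~\ref{lem:mr} to the first piece and \eqref{eq:off1} to the others. We find
\[
Y:=Y(v;z,r)\le c\,G(2r)+c\sum_{j=1}^{N-1}2^{-j}G(2^{j+1}r)+c\,r\le c\,\Theta(r).
\]

\emph{Step 2: the flux.} Take $\phi=\chi(x)\eta(t)^5$ with standard cut-off functions, so that $\phi=1$ on $Q_{r/2}$, $\phi=0$ outside $Q_r$, and $r|\nabla\chi|+r^2|\eta'|\le c$. In this step all norms are taken on $Q_r$. The Sobolev inequality and $\al\le r$ give
\[
\|\nabla V\|_{L^{5/3}}\le c\big(\|\nabla^2V\|_X+r^{-2}\|v\|_X+\al^2r^{-2}\|v_t\|_X\big)\le c\,rY .
\]
Since $\int v\cdot\nabla\phi=\int u\cdot\nabla\phi=0$, we may subtract from $q$ and $|u|^2$, in the definition of $\Phi$, their averages over $\cO\cap B_r$. By the Sobolev-Poincar\'e inequality, the resulting functions have $L^{5/3}$ norms at most $c\,rY$ and $c\,rG(r)$, respectively. Furthermore, by H\"older's inequality, \eqref{eq:d}, and Lemma~\ref{lem:h},
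\[
r^{-2}\|v\|_{L^2}^2\le c\,rY^2,\qquad\|u\|_{L^{5/2}}\le c\,r(Y+r),\qquad\|F\cdot h\|_{L^1}\le c\,r^2G(r).
\]
Consequently
\begin{equation}\label{eq:flux}
\sup_t|\Phi(\phi,t)|\le c\,r\big(Y+G(r)+r\big)^2\le c\,r\,\Theta(r)^2 .
\end{equation}

\emph{Step 3: the Voigt term.} Since $\al\le r^{4/3}$, Young's inequality gives
\[
\frac{\al^2}2\phi_t\le c\,\frac{\al^2}{r^2}\chi\eta^4\le\frac\phi2+c\Big(\frac\al r\Big)^{10}\le\frac\phi2+c\,r^3 .
\]
We insert this in \eqref{eq:id}, absorb the term with $\phi/2$, and use $\iint_{Q'}|\nabla v|^2\le c$. If $\al=0$ we use \eqref{eq:id0} instead. The fields $h$ and $d$ contribute at most $c\,r^3$ to $rE(r/2)$. Therefore
\begin{equation}\label{eq:EPhi}
rE(r/2)\le c\sup_t|\Phi(\phi,t)|+c\,r^3 .
\end{equation}
With \eqref{eq:flux} this proves \eqref{eq:E}. To obtain \eqref{eq:En}, write \eqref{eq:EPhi} for $u^n$, pass to the limit by \eqref{eq:Phi}, and apply \eqref{eq:flux} to the limit.
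\end{proof}

Combining \eqref{eq:rec}, \eqref{eq:G}, and \eqref{eq:E}, we arrive at the recursion
\begin{equation}\label{eq:iter}
\Theta(r/2)\le\Big(\frac12+c_0\min\big\{\Theta(r),\,\delta(r/2)^{1/2}\big\}\Big)\Theta(r),\qquad r_*\le r\le r_0 .
\end{equation}
We fix $\eps_0\in(0,1)$ with $c_0\eps_0^{1/2}\le1/4$.

\begin{lemma}\label{lem:decay}
Let $\al>0$ and $2r_*\le R\le r_0$. Let $\mathcal Z$ be the set of points $z\in Q''$ such that either $\Theta(z,R)\le\eps_0$, or $\delta(z,r)\le\eps_0$ for all $r\in[r_*,R]$. Then, whenever $(t,x)$ and $(t,y)$ belong to $\mathcal Z$,
\begin{equation}\label{eq:mod}
|\tu(t,x)|\le c(R),\qquad|\tu(t,x)-\tu(t,y)|\le c(R)\big(|x-y|^{1/2}+\al^{1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$. Let $z=(t,x)\in\mathcal Z$ and $\Theta_j=\Theta(z,2^{-j}R)$. As long as $2^{-j-1}R\ge r_*$, the recursion \eqref{eq:iter} gives $\Theta_{j+1}\le\frac34\Theta_j$; under the first alternative this follows by induction. Hence the sum of these $\Theta_j$ is at most $4\Theta_0\le c$. Using \eqref{eq:iter} once more,
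\[
\Theta_j\le2^{-j}\Theta_0\prod_{i<j}(1+2c_0\Theta_i)\le c\,2^{-j}.
\]
Since $r\Theta(r)$ is nondecreasing and bounded on $(0,r_0]$, we get $\Theta(r)\le c\,r$ for $r_*\le r\le r_0$. By \eqref{eq:E}, $E(\rho)\le c\rho^2$ for $r_*\le\rho\le r_0/2$. Now \eqref{eq:G}, the global bound for $F$, and the embedding $H^1\subset L^{6,2}$ give
\begin{equation}\label{eq:F}
\|F\|_{X(Q_\rho(z))}\le c\rho^3\quad\text{for all }\rho\ge r_*,\qquad\|F\|_{Z(Q_{r_*}(z))}\le c\,r_*E(r_*)\le c\,r_*^3 .
\end{equation}

Let $f$ be any force with $|f|\le|F|$, and let $r_*\le\rho\le r_\cO$. We make two observations.

(a) \emph{If $f$ is supported in $Q_\rho(z)$, then $|Lf(z)|\le c(\rho+\al^{1/4})$.} By Lemma~\ref{lem:sub} and \eqref{eq:F}, the part of $f$ in $Q_{r_*}(z)$ contributes at most $c\,\al^{-2}r_*^3=c\,\al^{1/4}$. Split the rest over the shells $Q_{2\rho_j}(z)\setminus Q_{\rho_j}(z)$, with $\rho_j=2^jr_*<\rho$. By \eqref{eq:off2} and \eqref{eq:F}, each shell contributes at most
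\[
c\rho_j+c\,\al^{-2}\exp\big(-\tfrac18\al^{-1/2}\big).
\]
There are at most $c(1+|\log\al|)$ shells, and (a) follows.

(b) \emph{If $f$ vanishes in $Q_\rho(z)$ and $|x-y|<\rho/2$, then}
\[
|Lf(z)|\le c,\qquad|Lf(t,x)-Lf(t,y)|\le c\big(|x-y|^{1/2}+\al^{1/4}\big).
\]
Use the shells with radii $\rho_j=2^j\rho\le r_\cO$, the last one being replaced by the whole complement of its inner cylinder. By \eqref{eq:off2} and \eqref{eq:F}, the parts $v^\sharp$ are bounded by $c\rho_j$ and have seminorm at most $c\rho_j^{1/2}$. Both bounds are summable. The parts $v^\flat$ add up to at most $c\,\al^{1/4}$, as in (a).

Taking $\rho=r_*$ in (a) and (b) gives $|v(z)|\le c$. For the difference at two points of $\mathcal Z$, put $\rho=3|x-y|+r_*$. We may assume $2\rho\le r_\cO$, since otherwise the bound on $|v|$ suffices. Apply (b) to the part of $F$ outside $Q_\rho(t,x)$. The other part is supported both in $Q_\rho(t,x)$ and in $Q_{2\rho}(t,y)$, so (a) applies to it at each of the two points. This proves \eqref{eq:mod} for $v$. Since $\tu=v+h$, Lemma~\ref{lem:h} completes the proof.
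\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Cover $K$ by finitely many sets $Q''$, take the least of the corresponding constants $\eps_0$ and $r_0$, and apply Lemma~\ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of statement 2) of Theorem~\ref{thm:1} and statement 3) of Theorem~\ref{thm:2}]
It is enough to argue in one set $Q''$, since countably many of them cover the region considered. Quantities without the index $n$ refer to the limit $u$. Call $z_0\in Q''$ \emph{good} if $\Theta(z_0,r)\to0$ as $r\to0$.

\emph{Step 1: regular points, and $\mathcal P^1$-almost all points, are good.} Suppose that $\delta(z_0,r)\to0$, or that $u$ is bounded near $z_0$. In both cases \eqref{eq:G} gives $G(r)\le o(1)E(r)^{1/2}$ as $r\to0$. By \eqref{eq:rec} and \eqref{eq:E}, $\Theta(r/2)\le\frac34\Theta(r)$ for small $r$, so $z_0$ is good. The set where $\limsup_{r\to0}\delta(z_0,r)>0$ is $\mathcal P^1$-null by the covering argument of \cite[Section 6]{CKN}, which uses only $\nabla u\in L^2$.

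\emph{Step 2: smallness passes to the approximations.} Let $z_0$ be good, and put
\[
\gamma(r):=\limsup_{n\to\infty}G^n(z_0,r).
\]
We have $G^n(z_0,r)\le c/r$. By \eqref{eq:G} and \eqref{eq:En}, $\gamma(r)\le c\,\Theta(z_0,2r)^2$ for $r\le r_0/2$. So $\gamma$ is bounded and tends to zero with $r$. It follows that
\[
\limsup_{n\to\infty}\Theta^n(z_0,r)\le r+\sum_{j\ge0}2^{-j}\gamma(2^jr)\longrightarrow0\qquad\text{as }r\to0 .
\]
If $z\in\overline{Q_R(z_0)}$ and $\rho\ge R$, then $Q_\rho(z)\subset Q_{2\rho}(z_0)$. Hence $\Theta^n(z,R)\le2\Theta^n(z_0,2R)$. We can therefore fix $R\le r_0$ such that $\overline{Q_R(z_0)}\subset Q''$ and $\Theta^n(z,R)\le\eps_0$ for all $z\in\overline{Q_R(z_0)}$ and all large $n$.

\emph{Step 3: uniform convergence.} By Lemma~\ref{lem:decay}, $\tu^n$ satisfies \eqref{eq:mod} in $\overline{Q_R(z_0)}$ for large $n$. Let $\eps<R/2$. On $\overline{Q_{R/2}(z_0)}$, the value $\tu^n(t,x)$ differs from the average of $\tu^n(t)$ over $\cO\cap B_\eps(x)$ by at most $c(\eps^{1/2}+\al_n^{1/4})$. For fixed $\eps$ these averages converge uniformly in $(t,x)$, by \eqref{eq:d} and the convergence in $C([0,T];L^2_{\rm weak})$. Thus $\tu^n$ is uniformly Cauchy near $z_0$, and its limit is $u$.

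In particular good points are regular. By Step 1 the two notions coincide, and $\mathcal P^1(\Sigma\cap Q'')=0$.

\emph{Step 4: gradients.} Let $0\le\phi\in C_c^\infty(Q''\setminus\Sigma)$. Near the support of $\phi$, the fields $u$ and $v$ belong to $L^\infty L^\infty\cap L^2H^1$, while $v_t,\nabla^2v,\nabla q,F$ are integrable. So we can test the equation for $v$ directly with $\phi v$, and we get $\iint\phi|\nabla v|^2=\Phi(\phi,T)$. By \eqref{eq:gap}, $\iint\phi|\nabla u^n-\nabla u|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}, statement 3)]
We work in setting (I). Apply Lemma~\ref{lem:vort} to $\omega=\curl u^n$, with $g=-\curl\dive(u^n\otimes u^n)$. For a ball $B\subset\cO'$, $\chi\in C_c^\infty(B)$, and real $k\ge0$, the usual product estimate gives
\begin{equation}\label{eq:prod}
\|C_\chi\omega\|_{H^{k-2}}+\|\chi g\|_{H^{k-2}}\le c\big(1+\|u^n\|_{L^\infty(B)}\big)\|u^n\|_{H^k(B)} .
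\end{equation}
By \eqref{eq:S0}, the last two terms of \eqref{eq:vort} are then bounded in $H^{k-1/2}$ by the supremum in time of the right-hand side of \eqref{eq:prod}. Since $-\Delta u^n=\curl\omega$, each use of \eqref{eq:vort} gains half a derivative of $u^n$ on a smaller ball. We run this induction twice, starting from $k=0$.

The first time we work on the whole interval $[0,T]$. By \eqref{eq:dec}, Lemmas~\ref{lem:sub} and~\ref{lem:h}, and the hypothesis on the data, $|u^n|$ is bounded on $[0,T]\times\cO'$ by a power of $1/\al_n$. The same holds for each Sobolev norm of the first term of \eqref{eq:vort}. Hence every norm of $u^n$ in $L^\infty(0,T;H^k_{\rm loc}(\cO'))$ grows at most like a power of $1/\al_n$.

The second time we work near a regular point, in a cylinder $(t_1,t_2)\times B$ with $B\Subset\cO'$ on which $u^n$ is uniformly bounded. Such a cylinder exists by statement 2), because now $d^n\to0$ uniformly. Suppose that $u^n$ is bounded in $L^\infty(t_1,t_2;H^k(B))$, and let $t_1+\theta<t<t_2$ with $\theta>0$.

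In \eqref{eq:vort}, the second term and the integral over $(t_1,t)$ are bounded in $H^{k-1/2}$ by \eqref{eq:S0} and \eqref{eq:prod}. For the first term and the integral over $(0,t_1)$ we use \eqref{eq:S0b}. The $H^{-4}$ norms which appear are bounded by \eqref{eq:energy}. The higher norms grow polynomially and are multiplied by $e^{-\theta/(2\al_n^2)}$. So $u^n$ is bounded in $L^\infty H^{k+1/2}$ on a slightly smaller cylinder.

Thus all space derivatives of $u^n$ are bounded near the point. Interpolation with the uniform convergence of $u^n$ finishes the proof.
\end{proof}

\begin{remark}
In setting (I), the boundary condition on $\Gamma$ enters only through the bounds and the convergence stated in Lemma~\ref{lem:basic}. The energy estimate provides them also for the Navier conditions and for the periodic problem considered in \cite{BS}. Statements 1)--3) of Theorem~\ref{thm:1} therefore hold in the interior in those cases as well.
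\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BS} L.~C.~Berselli and S.~Spirito, \emph{Suitable weak solutions to the 3D Navier-Stokes equations are constructed with the Voigt approximation}, J. Differential Equations \textbf{262} (2017), 3285--3316; arXiv:1605.04688.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{CLT} Y.~Cao, E.~M.~Lunasin, and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models}, Commun. Math. Sci. \textbf{4} (2006), 823--848.

\bibitem{CLM} D.~Chamorro, P.-G.~Lemari\'e-Rieusset, and K.~Mayoufi, \emph{The role of the pressure in the partial regularity theory for weak solutions of the Navier-Stokes equations}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 237--277.

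\bibitem{CS} Y.~Chen and M.~Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. \textbf{201} (1989), 83--103.

\bibitem{DR} J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{FKS} R.~Farwig, H.~Kozono, and H.~Sohr, \emph{An $L^q$-approach to Stokes and Navier-Stokes equations in general domains}, Acta Math. \textbf{195} (2005), 21--53.

\bibitem{Gal} G.~P.~Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations. Steady-state problems}, 2nd ed., Springer, New York, 2011.

\bibitem{Gi} Y.~Giga, \emph{Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces}, Math. Z. \textbf{178} (1981), 297--329.

\bibitem{GS} Y.~Giga and H.~Sohr, \emph{Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

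\bibitem{Gue} J.-L.~Guermond, \emph{Faedo-Galerkin weak solutions of the Navier-Stokes equations with Dirichlet boundary conditions are suitable}, J. Math. Pures Appl. \textbf{88} (2007), 87--106.

\bibitem{Kuk} I.~Kukavica, \emph{On partial regularity for the Navier-Stokes equations}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 717--728.

\bibitem{LT} A.~Larios and E.~S.~Titi, \emph{On the higher-order global regularity of the inviscid Voigt-regularization of three-dimensional hydrodynamic models}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 603--627.

\bibitem{Osk} A.~P.~Oskolkov, \emph{The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers}, Zap. Nauchn. Sem. LOMI \textbf{38} (1973), 98--136.

\bibitem{Sch} V.~Scheffer, \emph{Hausdorff measure and the Navier-Stokes equations}, Comm. Math. Phys. \textbf{55} (1977), 97--112.

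\bibitem{Ser} G.~A.~Seregin, \emph{Local regularity of suitable weak solutions to the Navier-Stokes equations near the boundary}, J. Math. Fluid Mech. \textbf{4} (2002), 1--29.

\bibitem{SSS} G.~A.~Seregin, T.~N.~Shilkin, and V.~A.~Solonnikov, \emph{Boundary partial regularity for the Navier-Stokes equations}, J. Math. Sci. (N.Y.) \textbf{132} (2006), 339--358.

\bibitem{Weis} L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\bibitem{Wolf} J.~Wolf, \emph{On the local regularity of suitable weak solutions to the generalized Navier-Stokes equations}, Ann. Univ. Ferrara \textbf{61} (2015), 149--171.

\bibitem{Yam} M.~Yamazaki, \emph{The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force}, Math. Ann. \textbf{317} (2000), 635--675.

\end{thebibliography}

\end{document}
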